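# Triangular ice beyond the solvable manifolds: a proof that the flux gap closes in a two-parameter region containing chiral–consecutive ice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the symmetric twenty-vertex model, with weights $a$, $b$, $c$ for consecutive, alternating and chiral vertices. Away from Baxter's curve, its criticality has so far been inferred from heuristic arguments and from cylinders of circumference $L\le12$. We prove that the free energy per row of a unit of flux is $O(L^{-1/2}\ln L)$ whenever $c>0$, $(a-c)^2\le ab$ and $b\le a+2c$. This two-parameter region contains chiral–consecutive ice $(1,0,1)$, which belongs to no known solvable family. Throughout the region the zero-flux sector dominates at every circumference, an arbitrarily weak field polarises the system, and the monomer correlation cannot decay faster than $r^{-2}$. The region is exactly the set of weights for which the generating polynomial of a vertex is stable, and this property replaces integrability in the proofs. Chiral ice lies outside the region and is not covered.

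## I. Introduction

The twenty-vertex model on the triangular lattice was solved by Baxter along a curve of symmetric weights [1], and by Kelland on a larger anisotropic family [2]. Kenyon and Ovenhouse found its free-fermionic weights [3]. For general symmetric weights, Shtengel and Chayes proposed a phase diagram based on a loop representation [4]. It has ordered regions I ($a>b+2c$) and II ($b>a+2c$), an undetermined region III ($2c>b+3a$), and a disordered region between them.

Batle showed that chiral ice $(0,0,1)$ and chiral–consecutive ice $(1,0,1)$ lie outside these solvable families, and gave numerical evidence that both are critical [5]. His diagnostic is the *flux gap* $\ln(\Lambda_0/\Lambda_1)$, where $\Lambda_Q$ is the leading transfer-matrix eigenvalue at flux $Q$. The gap stays positive as $L\to\infty$ when the height is locked, and vanishes in a critical phase. Data for $L\le12$ cannot exclude locking with a long correlation length.

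Rigorous methods have not settled this question. The height is known to delocalise at the ice point $(1,1,1)$ [6,7], which is on Baxter's curve. The delocalisation and free-field theorems of [8–11] for the square lattice concern the integrable six-vertex model. The arguments of [6,9] avoid integrability but use positive association. For the twenty-vertex heights the FKG lattice condition requires $b\ge c$, so it fails at $(1,0,1)$.

This work has three aims. The first is to show that the vertex polynomial is stable exactly in the region

$$
\mathcal R:\qquad c>0,\qquad (a-c)^2\le ab,\qquad b\le a+2c. \tag{1}
$$

The second is to derive correlation inequalities from stability. The third is to prove that, everywhere in $\mathcal R$,

$$
0\le\ln\frac{\Lambda_0}{\Lambda_1}\le C\,\frac{\ln L}{\sqrt L},
$$

together with bounds for all other sectors, for the response to a field and for the monomer correlation. The letters $C,C_1,C_2$ denote absolute constants, and $C$ may change from line to line.

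Two earlier ideas enter the proof, in addition to the loops of [4]. One is the parity argument of Aizenman and Nachtergaele [12], by which a planar loop model either has long loops or breaks a lattice symmetry. The other is the use of zero-free polynomials, which goes back to Heilmann and Lieb for monomers [13]. Such polynomials have been used to count Eulerian orientations [14] and, recently, to establish spectral gaps [15]. Here they serve to show that a broken symmetry would itself force long loops.

Section II fixes the notation and Section III determines the region of stability. Section IV proves the inequalities, and Section V applies them to the loops. The main theorems are in Section VI. Section VII treats the boundary of region II, and Section VIII concludes.

## II. The model and its loops

Let $d_k$ be the unit vector at angle $60k^\circ$, with $k\in\mathbb Z_6$. We work on the torus with periods $Ld_0$ and $Md_1$, where $M\ge L\ge3$. It has $N=LM$ vertices and $3N$ bonds.

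A *state* assigns to each vertex $v$ a set $S_v\subset\mathbb Z_6$ of three outgoing half-bonds. The weight $w(S)$ is $a$ for the six cyclic intervals, $b$ for $\{0,2,4\}$ and $\{1,3,5\}$, and $c$ for the other twelve triples. All weights are nonnegative. In a field $E\in\mathbb R^2$, a state has weight

$$
e^{E\cdot p}\prod_v w(S_v),\qquad p=\sum_v\sum_{k\in S_v}d_k .
$$

The polarisation $p$ is the sum of the vectors of all half-arrows.

A bond is *regular* if exactly one of its ends is outgoing. It carries a *positive monomer* if neither end is outgoing, and a *negative monomer* if both are. Every state has equally many monomers of each sign. The states without monomers are the ice configurations.

For sets of bonds $X,Y$, let $Z_E(X,Y)$ be the total weight of the states whose positive monomers occupy $X\setminus Y$ and whose negative monomers occupy $Y\setminus X$. We write

$$
Z_E=Z_E(\emptyset,\emptyset),\qquad
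Z_{E,\lambda}=\sum_{X\cap Y=\emptyset}\lambda^{|X|+|Y|}Z_E(X,Y).
$$

The *monomer correlation* of two distinct bonds is $G(x,y)=Z_0(x,y)/Z_0$. It is symmetric, by arrow reversal.

The inequalities (1) give

$$
a>0,\qquad c\le4a,\qquad b\le9a,\qquad |a-c|\le\tfrac12(a+b). \tag{2}
$$

By the last of these, $\mathcal R$ lies in the cone

$$
b\le a+2c,\qquad a\le b+2c,\qquad 2c\le b+3a. \tag{3}
$$

The region $\mathcal R$ contains $(1,0,1)$ and the critical arc $0<c\le3a$ of Baxter's curve $(a-c)^2=a(b-c)$. It meets the boundary of region II along a segment, and touches that of region III at $(1,1,2)$.

A *switch* is a pairing of the six half-bonds at a vertex. It is compatible with $S$ if each pair has exactly one member in $S$.

**Lemma 1** (Shtengel and Chayes [4]). *In the cone (3) there are nonnegative switch weights, invariant under the symmetries of the hexagon, such that $w(S)$ is the total weight of the switches compatible with $S$.*

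*Proof.* Give unit weight to the orbit of one of the switches
$$(01)(23)(45),\quad(03)(14)(25),\quad(03)(15)(24),\quad(01)(24)(35).$$
The resulting vertex weights are $(0,2,1)$, $(1,1,0)$, $(2,0,1)$ and $(2,0,3)$ respectively. These are the extreme rays of the cone. ∎

Every state may therefore be decorated with compatible switches, which join the bonds into loops. Loops may cross. The symbols $\Pr$ and $\langle\cdot\rangle$ refer to decorated ice configurations at $E=0$. Given the arrows, the switches are independent. Given the switches, the loops are oriented independently and uniformly.

Write $x\leftrightarrow y$ when two bonds lie on one loop. A loop with one prescribed monomer of each sign has one compatible orientation instead of two, and a loop with a single monomer has none. Hence

$$
G(x,y)=\tfrac12\Pr(x\leftrightarrow y). \tag{4}
$$

## III. The region of stability

### A. Stable polynomials

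A real polynomial is *stable* if it vanishes identically or has no zero with all variables in the open upper half-plane. It is *multiaffine* if it has degree at most one in each variable. We use four published facts.

**(S1)** Stability is preserved by products, by differentiation, by setting a variable to a real value, and by replacing a variable with a positive linear combination of variables. For a variable of degree at most one, it is also preserved by the inversion $F\mapsto zF(-1/z)$ [16, Section 2].

**(S2)** If $F$ is multiaffine and stable, and $F'$ is obtained by exchanging two variables, then $(1-\theta)F+\theta F'$ is stable for $0\le\theta\le1$ [17, Theorem 4.20].

**(S3)** A quadratic form with nonnegative coefficients is stable if and only if its matrix has at most one positive eigenvalue [18, Theorem 5.3].

**(S4)** Let $F$ be multiaffine with nonnegative coefficients, and suppose that all $\partial_kF$ and $F|_{z_k=0}$ are stable. If $\partial_iF\,\partial_jF-F\,\partial_i\partial_jF\ge0$ at all real points for one pair $i\ne j$, then $F$ is stable [19, Theorem 3].

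By (S1), extracting the coefficient of a power of a variable preserves stability. So does the *gluing* of two half-bonds into a regular bond,
$$F_{00}+F_{10}z+F_{01}z'+F_{11}zz'\longmapsto F_{10}+F_{01},$$
which amounts to setting $z=z'$ and extracting the linear coefficient.

**Lemma 2** (Brändén [20]). *If $\sum_{1\le i<j\le4}k_{ij}z_iz_j$ is stable and $k_{ij}\ge0$, then $\sqrt{k_{12}k_{34}}$, $\sqrt{k_{13}k_{24}}$ and $\sqrt{k_{14}k_{23}}$ satisfy the triangle inequalities.*

*Proof.* Call these numbers $u,v,t$. The symmetric matrix $(k_{ij})$ with zero diagonal has determinant
$$-(u+v+t)(v+t-u)(u+t-v)(u+v-t).$$
By (S3) this is nonpositive. If one of the last three factors were negative, the other three factors would be positive, a contradiction. ∎

### B. The vertex polynomial

Set $P(z_0,\dots,z_5)=\sum_{|S|=3}w(S)\prod_{k\in S}z_k$. At $(1,1,1)$ and $(1,0,1)$ this is the basis polynomial of a six-element matroid, whose stability is known [18].

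**Theorem 1.** *For $c>0$, the polynomial $P$ is stable if and only if $(a,b,c)\in\mathcal R$.*

*Proof.* The reflection $1\leftrightarrow5$, $2\leftrightarrow4$ splits the Hessian of $\partial_0P$ into the blocks

$$
\begin{pmatrix}-a&a-c\\a-c&-b\end{pmatrix},\qquad
\begin{pmatrix}a&a+c&\sqrt2c\\a+c&b&\sqrt2c\\\sqrt2c&\sqrt2c&0\end{pmatrix}.
$$

The second block has a negative principal $2\times2$ minor, so it has eigenvalues of both signs. Its determinant is $2c^2(a+2c-b)$. The Hessian therefore has only one positive eigenvalue exactly when this determinant is nonnegative and the first block is negative semidefinite. These are the conditions (1), which are thus necessary.

Now assume (1). All $\partial_kP$ are stable by (S3). Since $w(S)=w(S^c)$, inverting the five variables of $\partial_kP$ gives $P|_{z_k=0}$, which is stable too. By (S4), it suffices to show that $\Delta=\partial_0P\,\partial_3P-P\,\partial_0\partial_3P$ is nonnegative. We do this on the boundary of $\mathcal R$ and reach the interior by (S2).

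Put
$$\alpha=z_1z_2+z_4z_5,\quad \beta=z_1z_5+z_2z_4,\quad \gamma=z_1z_4+z_2z_5,\quad \Pi=z_1z_2z_4z_5.$$
As a polynomial in $z_0,z_3$, $P$ has linear coefficients
$$a\alpha+c\gamma+az_1z_5+bz_2z_4,\qquad a\alpha+c\gamma+bz_1z_5+az_2z_4 .$$
Its other two coefficients have product $c^2(\alpha\beta+\beta\gamma+\gamma\alpha+4\Pi)$. Hence

$$
\Delta=(a\alpha+a\beta+c\gamma)(a\alpha+b\beta+c\gamma)-c^2(\alpha\beta+\beta\gamma+\gamma\alpha)-[4c^2-(a-b)^2]\Pi .
$$

On the conic $ab=(a-c)^2$ this becomes

$$
\Delta=\Big[a\alpha+(a-c)\beta+\tfrac{a-b}{2}\gamma\Big]^2+\Big[c^2-\tfrac{(a-b)^2}{4}\Big](z_1z_4-z_2z_5)^2,
$$

which is nonnegative by (3). On the line $b=a+2c$ it becomes

$$
\Delta=a^2(\alpha+\beta)^2+c(2a-c)(\alpha+\beta)(\beta+\gamma)+c^2(\beta+\gamma)^2 .
$$

This form has discriminant $c^3(c-4a)\le0$, so it is nonnegative as well.

For the interior, apply (S2) with the same $\theta$ to the three pairs $(z_k,z_{k+3})$. These exchanges permute the chiral triples, so $c$ is unchanged. Each of the other eight triples contains one member of every pair. Let $t_k=1$ if that member is even and $t_k=-1$ otherwise. The weight of the triple is
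$$\tfrac14(3a+b)+\tfrac14(b-a)(t_0t_1+t_1t_2+t_2t_0).$$
The operation thus fixes $3a+b$ and multiplies $b-a$ by $(1-2\theta)^2$, which can be any number in $[0,1]$.

Starting from a point of $\mathcal R$, increase $|b-a|$ at fixed $c$ and $3a+b$, as far as $\mathcal R$ allows. The endpoint lies on the conic or on the line, so it is stable. The operation carries it back to the starting point. ∎

Sections IV–VI assume that $(a,b,c)\in\mathcal R$.

## IV. Transfer matrix and monomer inequalities

### A. Flux sectors

A horizontal cut of the cylinder crosses $2L$ bonds. If $L+Q$ of their arrows point upwards, the flux is $Q$. The row transfer matrix $T$ conserves $Q$ [1,5]. Let $T_Q$ be its block of flux $Q$ and $\Lambda_Q$ the spectral radius of that block. Arrow reversal gives $\Lambda_Q=\Lambda_{-Q}$.

**Proposition 1.** *The sequence $\ln\Lambda_Q$ is concave, and*

$$
0\le\ln(\Lambda_0/\Lambda_Q)\le|Q|\ln72 . \tag{5}
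$$

*Proof.* Multiply the vertex polynomials of $M$ rows and glue all internal bonds. Set the bottom variables to $1$ and the top variables to $t$. The result is a stable polynomial in $t$, so it has only real roots. Its coefficient of $t^{L+Q}$ is the sum of the entries of $T_Q^M$.

The two extreme coefficients are positive, since $\Lambda_{\pm L}=2a^L$. All coefficients are therefore positive, and they are log-concave by Newton's inequalities. Taking $M$th roots and letting $M\to\infty$ proves concavity. The bound (5) follows from concavity and symmetry, because $\Lambda_0\le(6a+2b+12c)^L\le(72a)^L$ by (2). ∎

### B. The weight of monomers

**Proposition 2.** *For every field $E$, all bonds $x\neq y$ and all $\lambda\ge0$,*

$$
Z_E(x,y)\le Z_E,\qquad Z_{E,\lambda}\le e^{12\lambda N}Z_E . \tag{6}
$$

*Proof.* Multiply all vertex polynomials, with each $z_k$ scaled by $e^{E\cdot d_k}$. For each bond $e$, apply (S2) with $\theta=\frac12$ to its two variables, call them $s_e,t_e$, and invert $s_e$. Up to a constant factor, this gives the stable polynomial

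$$
\sum_{X,Y}(-1)^{|X|}\hat Z(X,Y)\prod_{e\in X}s_e\prod_{e\in Y}t_e,
\qquad \hat Z(X,Y)=2^{|X\triangle Y|}Z_E(X,Y). \tag{7}
$$

Note that $\hat Z$ is unchanged when a new bond is added to both $X$ and $Y$.

Fix $k\ge0$. With sums over $|X|=|Y|=k$, define

$$
W_k=\sum\hat Z(X,Y),\qquad
g(x,y)=\sum_{X\not\ni x,\;Y\not\ni y}\hat Z(X\cup\{x\},Y\cup\{y\}).
$$

Then $g(y,y)\le W_k$ and $\sum_{x,y}g(x,y)=(k+1)^2W_{k+1}$.

Take bonds $x,x'$ different from $y$. In (7) substitute
$$s_x=s+s_1,\quad s_y=s+s_2,\quad t_y=t+t_1,\quad t_{x'}=t+t_2,$$
and set all other variables to $s$ or $t$ respectively. Extract the coefficient of $s^kt^k$ and invert $s_1,s_2$. Up to sign, the result is the stable form

$$
W_ks_1s_2+g(x,y)s_2t_1+g(y,x')s_1t_2+g(x,x')s_2t_2+g(y,y)s_1t_1+h\,t_1t_2 .
$$

Here $h$ is the sum of $\hat Z(X\cup\{x,y\},Y\cup\{x',y\})$ over $k$-sets $X$ avoiding $x,y$ and $Y$ avoiding $x',y$. Removing $y$ from both arguments shows that $h\le g(x,x')$. Lemma 2 then gives

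$$
g(x,y)\,g(y,x')\le4W_k\,g(x,x'). \tag{8}
$$

Consider the rotation by $\pi$ about the midpoint of $y$, followed by arrow reversal. It preserves the vertex weights and $p$, and exchanges the two signs of monomer. If $x'$ is the image of $x$, it follows that $g(y,x')=g(x,y)$.

Choose $(x,y)$ to maximise $g$. If $x=y$, then $\max g\le W_k$. Otherwise (8) gives $(\max g)^2\le4W_k\max g$. In both cases $g\le4W_k$. For $k=0$ this is the first inequality in (6).

Summing over $x$ and $y$ gives $(k+1)^2W_{k+1}\le(6N)^2W_k$. Consequently
$$Z_{E,\lambda}\le\sum_k\lambda^{2k}W_k\le Z_E\sum_k\frac{(6\lambda N)^{2k}}{(k!)^2}\le e^{12\lambda N}Z_E .\qquad∎$$

This bound lets us compare tori of different shapes. Put $\eta_L=(4\ln L+12)/L$.

**Lemma 3.** *There is a function $f(E)$, invariant under rotation of $E$ by $60^\circ$, such that $|N^{-1}\ln Z_E-f(E)|\le\eta_L$ for all $M\ge L$.*

*Proof.* Let $\Omega_{L,M}$ be the total weight of the states of an $L\times M$ parallelogram whose internal bonds are regular. It is submultiplicative in each side and at least $a^Ne^{-3|E|N}$. Hence $f=\lim N^{-1}\ln\Omega_{L,M}$ exists and equals the infimum. Also $Z_E\le\Omega_{L,M}$.

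Assembling $j^2$ such parallelograms gives a state on the $jL\times jM$ torus with at most $2(L+M)j^2\le4j^2N/L$ monomers. Proposition 2 with $\lambda=1/L$ yields
$$\Omega_{L,M}^{\,j^2}\le e^{j^2N\eta_L}Z_E^{(jL,jM)}\le e^{j^2N\eta_L}\Omega_{jL,jM}.$$
The case $j=1$ gives the lower bound on $Z_E$, and $j\to\infty$ gives the upper bound. Rotational invariance is inherited from the tori with $M=L$. ∎

Write $F(E)=f(E)-f(0)$. For a field pointing vertically upwards,

$$
Z_E=\sum_Qe^{\sqrt3|E|QM}\operatorname{Tr}T_Q^M . \tag{9}
$$

Taking the upper limit $M\to\infty$ in Lemma 3, we obtain

$$
\Big|\frac1L\max_Q\Big[\ln\frac{\Lambda_Q}{\Lambda_0}+\sqrt3|E|Q\Big]-F(E)\Big|\le2\eta_L . \tag{10}
$$

### C. Monomers bound all correlations

**Proposition 3.** *Let $U,U'$ be disjoint sets of vertices, and suppose that the sets $A,B$ of bonds leaving them are disjoint. Let $\phi$ and $\psi$ be functions of the switches in $U$ and $U'$ respectively, with $|\phi|,|\psi|\le1$. Then*

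$$
|\operatorname{Cov}(\phi,\psi)|\le\sum_{x\in A,\;y\in B}\Pr(x\leftrightarrow y).
$$

*Proof.* Encode the arrows on $A$ by bits $\sigma_i$ and those on $B$ by bits $\rho_j$. By the Markov property, we may replace $\phi$ by $\langle\phi\mid\sigma\rangle$ and $\psi$ by $\langle\psi\mid\rho\rangle$.

For any bit $\xi$ and random variable $H$,
$$\big\langle\,|\langle H\mid\xi\rangle-\langle H\rangle|\,\big\rangle=2|\operatorname{Cov}(H,\xi)|.$$
Revealing the $\sigma_i$ one at a time therefore gives
$$|\operatorname{Cov}(\phi,\psi)|\le\big\langle|\langle\psi\mid\sigma\rangle-\langle\psi\rangle|\big\rangle\le2\sum_i\big\langle|\operatorname{Cov}(\sigma_i,\psi\mid\sigma_{<i})|\big\rangle .$$
The same step for the $\rho_j$ gives

$$
|\operatorname{Cov}(\phi,\psi)|\le4\sum_{i,j}\big\langle|\operatorname{Cov}(\sigma_i,\rho_j\mid\sigma_{<i},\rho_{<j})|\big\rangle . \tag{11}
$$

Let $x,y$ be the bonds of $\sigma_i,\rho_j$, and fix the values of the conditioning bits. In the product of the vertex polynomials, impose these values by extracting coefficients. Then glue every other bond except $x$ and $y$. A stable quadratic form in the four half-bonds of $x,y$ remains.

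Four of its coefficients are the weights $V_{00},V_{01},V_{10},V_{11}$ of the values of $(\sigma_i,\rho_j)$. Let $V$ be their sum. The other two coefficients, $V_+$ and $V_-$, are the weights with opposite monomers on $x$ and $y$. By Lemma 2,
$$\big|\sqrt{V_{00}V_{11}}-\sqrt{V_{01}V_{10}}\big|\le\sqrt{V_+V_-}\le\tfrac12(V_++V_-).$$
The sum of the two square roots on the left is at most $V/2$. Thus, when $V>0$,
$$V\,|\operatorname{Cov}(\sigma_i,\rho_j\mid\sigma_{<i},\rho_{<j})|=\frac{|V_{00}V_{11}-V_{01}V_{10}|}{V}\le\tfrac14(V_++V_-).$$
Sum over the conditioning bits and divide by $Z_0$. The $(i,j)$ term of the sum in (11) is then at most $G(x,y)/2$, and (4) finishes the proof. ∎

## V. Long loops

Lift the loops to the plane, so that non-contractible loops have infinite diameter. Let $D(r)$ be the set of vertices within distance $r$ of a fixed vertex $o$, and define

$$
q_r=\Pr\big(\text{a loop of diameter at least }r\text{ visits }D(6r)\big).
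$$

The next statement combines the parity argument of [12] with Proposition 3.

**Proposition 4.** *Let $m\ge3$, $n=2^jm$ with $j\ge0$, and $L\ge40n$. Let $A$ and $B$ be the sets of bonds leaving $D(m)$ and $D(m)+4nd_1$. Then*

$$
1\le5(q_m+q_{2m}+q_{4m}+\dots+q_n)+\sum_{x\in A,\;y\in B}\Pr(x\leftrightarrow y). \tag{12}
$$

*The last sum is at most $Cm^2q_n$. In particular, $q_n\ge1/(Cn^2)$.*

*Proof.* Let $\chi(u)=\pm1$ according as the triangular face $u$ points up or down. Let $\nu_r(u)$ count the loops of diameter less than $r$ with odd winding number about $u$. Set
$$\omega_r(u)=\chi(u)(-1)^{\nu_r(u)}.$$
Crossing a bond that belongs to a loop of diameter less than $r$ changes the sign of both factors, and so preserves $\omega_r$.

Let $u$ be a face with corner $o$, let $\bar u$ be the opposite face at $o$, and put $u'=u+4nd_1$. A loop winding about $u$ or $\bar u$ has $o$ in its convex hull. If its diameter is less than $r$, it lies in $D(r)$. Hence $\phi=\omega_m(u)$ depends only on the switches in $D(m)$, and $\psi=\omega_m(u')$ only on those in $D(m)+4nd_1$.

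Put $\delta=q_m+q_{2m}+q_{4m}+\dots+q_n$, and suppose that none of the events defining these probabilities occurs. Then no loop of diameter in $[m,n)$ winds about $u$ or $\bar u$, so $\omega_m=\omega_n$ on both faces. Moreover, every bond touching $D(6n)$ lies on a loop of diameter less than $n$, so
$$\omega_n(u)=\omega_n(\bar u)=\omega_n(u').$$
Outside a translated event of probability at most $\delta$, we also have $\omega_m(u')=\omega_n(u')$. It follows that
$$\Pr(\phi\ne\omega_m(\bar u))\le\delta,\qquad\Pr(\phi\ne\psi)\le2\delta .$$

Rotation by $\pi$ about $o$ preserves the measure and reverses $\chi$, so $\langle\omega_m(\bar u)\rangle=-\langle\phi\rangle$. Therefore $|\langle\phi\rangle|\le\delta$, while $\langle\phi\psi\rangle\ge1-4\delta$. Thus $\operatorname{Cov}(\phi,\psi)\ge1-5\delta$, and Proposition 3 gives (12).

Finally, $|A|=|B|\le Cm$, and a loop joining $A$ to $B$ realises the event defining $q_n$. The lower bound on $q_n$ is the case $m=n$. ∎

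Long loops, in turn, make the system polarisable.

**Proposition 5.** *For $n\ge3$, $M\ge L\ge40n$ and every $E$,*

$$
F(E)\ge\frac{q_n|E|}{C_1n}-12e^{-|E|n/8}-2\eta_L . \tag{13}
$$

*Proof.* The torus contains $K\ge N/(40n)^2$ disjoint discs of radius $8n$ centred at vertices. In each disc, the translate of the event defining $q_n$ has probability $q_n$.

When this event occurs, select an arc by a fixed rule depending only on the switches. Start at the midpoint of a bond of the long loop that touches the concentric disc of radius $6n$. Follow the loop to the first bond midpoint at distance at least $n/3$ from the start. The arc stays in the disc of radius $8n$. Let $v_i$ be the displacement of the $i$th selected arc in the direction of its arrows, so that $|v_i|\ge n/3$.

Reversing this arc keeps the switches compatible, creates two monomers and changes $p$ by $-2v_i$. Any subset of the arcs may be reversed. The resulting decorated state determines both the subset and the original configuration. Hence
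$$\frac{Z_{E,\lambda}}{Z_0}\ge\Big\langle e^{E\cdot p}\prod_i\big(1+\lambda^2e^{-2E\cdot v_i}\big)\Big\rangle .$$
Since $\langle p\rangle=0$, Jensen's inequality and Proposition 2 give
$$\ln\frac{Z_E}{Z_0}+12\lambda N\ge\Big\langle\sum_i\ln\big(1+\lambda^2e^{-2E\cdot v_i}\big)\Big\rangle .$$

Take $\lambda=e^{-|E|n/8}$ and average over the six rotations of $E$. For each $v_i$, one rotated field $E'$ satisfies $-2E'\cdot v_i\ge|E|n/2$, and the corresponding logarithm is at least $|E|n/4$. The other logarithms are nonnegative. The averaged right-hand side is therefore at least $Kq_n|E|n/24$. By Lemma 3, the averaged left-hand side is at most $N[F(E)+2\eta_L+12\lambda]$. ∎

## VI. Results

**Theorem 2.** *For all $(a,b,c)\in\mathcal R$, and in particular for chiral–consecutive ice,*

$$
0\le\ln\frac{\Lambda_0}{\Lambda_1}\le C\,\frac{\ln L}{\sqrt L}\qquad\text{for every }L\ge3 .
$$

*Proof.* By (5) we may assume $L\ge1600$. Put $n=\lfloor\sqrt L\rfloor$, and let $E$ point vertically upwards with $|E|=\kappa\ln L/n$, where $\kappa$ is a large absolute constant. Suppose that $\ln(\Lambda_0/\Lambda_1)>\sqrt3|E|$.

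By concavity, $\Lambda_Qe^{\sqrt3|E||Q|}<\Lambda_0$ for all $Q\ne0$. Equation (10) then gives

$$
F(E)\le2\eta_L . \tag{14}
$$

By the Perron–Frobenius theorem, $\operatorname{Tr}T_0^M\ge\Lambda_0^M/2$ for infinitely many $M$. Using (9), we can therefore fix $M\ge L$ with $Z_E\le2Z_0$.

On this torus take $A,B$ as in Proposition 4, with $m=n$. For $x\in A$ and $y\in B$, the vertical separation $d$ of the midpoints lies between $n$ and $6n$. A state with monomers only at $x,y$ consists of closed loops and two paths running from one monomer to the other. Its vertical polarisation is thus congruent to $\pm2d$ modulo $\sqrt3M/2$, and has absolute value at least $2n$. Pairing each state with its reversal and using (6), we find
$$e^{2n|E|}Z_0(x,y)\le Z_E(x,y)+Z_E(y,x)\le2Z_E\le4Z_0 .$$

By (4), $\Pr(x\leftrightarrow y)\le8L^{-2\kappa}$. For large $\kappa$ the last sum in (12) is then at most $1/2$, so $q_n\ge1/10$. Now (13) and (14) give
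$$\frac{\kappa\ln L}{10C_1L}\le12L^{-\kappa/8}+4\eta_L ,$$
which is false for sufficiently large $\kappa$. ∎

The estimate $x_1(L)=L\ln(\Lambda_0/\Lambda_1)/(\sqrt3\pi)$ of [5] is therefore $O(\sqrt L\ln L)$. The linear growth that characterises a locked phase cannot set in at any circumference.

**Theorem 3.** *For all $(a,b,c)\in\mathcal R$ the following hold.*

*(i) For $0<|E|\le1/C$,*
$$F(E)\ge\frac{|E|^4}{C\ln^3(1/|E|)} .$$

*(ii) Along a sequence of moduli $|E|\to0$, and in every direction,*
$$F(E)\ge\frac{|E|^2}{\ln^3(1/|E|)} .$$

*(iii) For $L\ge3$ and $|Q|\le L$,*
$$\ln\frac{\Lambda_0}{\Lambda_Q}\le C|Q|\,\ln L\;\max\Big\{L^{-1/4},\,(|Q|/L)^{1/3}\Big\}.$$

*Proof.* Let $\bar q_n$ be the upper limit of $q_n$ as $L=M\to\infty$. Propositions 4 and 5 give, for all $n\ge3$ and all $E$,

$$
F(E)+12e^{-|E|n/8}\ge\frac{\bar q_n|E|}{C_1n}\ge\frac{|E|}{C_2n^3}. \tag{15}
$$

(i) Choose $n=\lceil48|E|^{-1}\ln(1/|E|)\rceil$. The exponential term is then at most $12|E|^6$, and the claim follows.

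(ii) Proposition 4 gives
$$1\le5(\bar q_m+\bar q_{2m}+\bar q_{4m}+\dots+\bar q_n)+Cm^2\bar q_n .$$
If $\sum_j\bar q_{2^j}$ converged, we could fix a large dyadic $m$ and let $n\to\infty$ to obtain a contradiction. The series therefore diverges, so $\bar q_n\ge(\ln n)^{-3/2}$ for infinitely many dyadic $n$. For these $n$ take $|E|=48\ln n/n$. When $n$ is large, (15) gives $F(E)\ge|E|^2/[C(\ln n)^{5/2}]$, which implies the claim.

(iii) Let $Q\ge1$ and $n=\lfloor\epsilon\min\{L^{1/4},(L/Q)^{1/3}\}\rfloor$, where $\epsilon$ is a small absolute constant. If $n<3$, the claim follows from (5). Otherwise take an upward field with $|E|=48\ln L/n$. For small $\epsilon$,
$$\frac{|E|}{C_2n^3}\ge\frac{48\ln L}{C_2\epsilon^4L}\ge2\,(12L^{-6}+2\eta_L).$$
By (10) and (15), some sector $Q^*$ satisfies
$$\ln\frac{\Lambda_{Q^*}}{\Lambda_0}+\sqrt3|E|Q^*\ge\frac{L|E|}{2C_2n^3}.$$
Since $\Lambda_{Q^*}\le\Lambda_0$, this forces $Q^*\ge L/(4C_2n^3)\ge Q$ for small $\epsilon$. It also gives $\ln(\Lambda_0/\Lambda_{Q^*})\le\sqrt3|E|Q^*$. Concavity then yields $\ln(\Lambda_0/\Lambda_Q)\le\sqrt3|E|Q$, as required. ∎

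In a locked phase $F$ vanishes near $E=0$, or equivalently the surface tension has a cusp at zero slope. Part (i) excludes this. Part (ii) shows that if $F$ obeys a power law, its exponent is at most the Gaussian value $2$.

**Theorem 4.** *Let $(a,b,c)\in\mathcal R$, let $r\ge1$ be an integer, and let $M\ge L\ge400r$. There are bonds $x,y$ at distance at least $r$ with $G(x,y)\ge1/(Cr^2)$.*

*Proof.* Use (12) with $m=n=10r$. If its last sum is at least $1/2$, one of the $O(n^2)$ terms gives the required pair, by (4).

Otherwise $q_n\ge1/10$. Cover $D(6n)$ by a bounded number of discs of radius $n/8$ centred at vertices. With probability at least $1/C$, a particular one of them is visited by a loop of diameter at least $n$. Such a loop uses a bond leaving this disc and a bond leaving the concentric disc of radius $n/3$. There are $O(n^2)$ such pairs of bonds, all at distance at least $r$, so (4) again applies. ∎

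## VII. The boundary of region II

Batle asked whether the flux dimension $x_1=\lim x_1(L)$ equals $1/2$ on the line $b=a+2c$ [5]. The loop representation gives an identity on that entire line, including its endpoint $(0,2,1)$ outside $\mathcal R$. Let $\tau_x=1$ if the arrow on $x$ points along $d_0$, $d_2$ or $d_4$, and $\tau_x=-1$ otherwise. This is the local antiferroelectric order parameter.

**Proposition 6.** *If $b=a+2c$ and $c>0$, then $\langle\tau_x\tau_y\rangle=2G(x,y)$ for all $x\ne y$.*

*Proof.* Since $(a,b,c)=c\,(0,2,1)+a\,(1,1,0)$, only the first two orbits of Lemma 1 are needed. Their switches pair even half-bonds with odd ones. A loop that leaves a vertex in an even direction enters the next through an odd half-bond, and so leaves it in an even direction again. Thus $\tau$ is constant on each loop and records its orientation. The orientations are independent, so $\langle\tau_x\tau_y\rangle=\Pr(x\leftrightarrow y)$, and (4) applies. ∎

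In a Gaussian phase, the standard Coulomb-gas description [21] assigns dimension $x_1$ to a monomer and dimension $\min\{1,1/(4x_1)\}$ to $\tau$. Proposition 6 makes the two equal, and the only solution is $x_1=1/2$. The identity is exact, but this value is conditional on the Gaussian description used in [5].

## VIII. Conclusions

The flux gap of triangular ice closes throughout the region $(a-c)^2\le ab$, $b\le a+2c$, $c>0$. For chiral–consecutive ice, the absence of locking and the dominance of the zero-flux sector, previously supported by data for $L\le12$, are now proved. The same holds on an open set of weights off Baxter's curve, reaching the boundary of region II. No numerical input is used.

Two parts of the picture in [5] remain unproved. We have not shown that $x_1(L)$ is bounded or that the height converges to a free field. We have also not treated chiral ice or the interior of region III. By Theorem 1 the vertex polynomial is not stable there, so that region requires a substitute for the inequalities of Section IV.

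## References

1. R. J. Baxter, J. Math. Phys. **10**, 1211 (1969).
2. S. B. Kelland, Aust. J. Phys. **27**, 813 (1974).
3. R. Kenyon and N. Ovenhouse, *Higher-rank dimer models*, preprint (2023).
4. K. Shtengel and L. Chayes, J. Stat. Mech. (2005) P07006; arXiv:cond-mat/0402615.
5. J. Batle, arXiv:2611.03760.
6. P. Lammers, Probab. Theory Relat. Fields **182**, 531 (2022).
7. H. Duminil-Copin, A. Glazman, R. Peled and Y. Spinka, J. Eur. Math. Soc. **23**, 315 (2021).
8. H. Duminil-Copin, A. Karrila, I. Manolescu and M. Oulamara, arXiv:2012.13750.
9. A. Glazman and P. Lammers, arXiv:2306.01527.
10. H. Duminil-Copin, K. K. Kozlowski, P. Lammers and I. Manolescu, arXiv:2603.06268.
11. OpenAI, *The Gaussian free field limit of the balanced six-vertex model with variance multiplier 1/arcsin(c/2)*, preprint (2026).
12. M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994).
13. O. J. Heilmann and E. H. Lieb, Commun. Math. Phys. **25**, 190 (1972).
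14. P. Csikvári and Á. Schweitzer, arXiv:2006.16847.
15. B. Wong, S. Bravyi, D. Gosset and Y. Liu, arXiv:2602.03605; S. Bravyi, D. Gosset, Y. Liu and B. Wong, arXiv:2607.14401.
16. D. G. Wagner, Bull. Amer. Math. Soc. **48**, 53 (2011); arXiv:0911.3569.
17. J. Borcea, P. Brändén and T. M. Liggett, J. Amer. Math. Soc. **22**, 521 (2009).
18. Y.-B. Choe, J. G. Oxley, A. D. Sokal and D. G. Wagner, Adv. Appl. Math. **32**, 88 (2004).
19. D. G. Wagner and Y. Wei, Discrete Math. **309**, 1385 (2009); arXiv:0709.1269.
20. P. Brändén, Adv. Math. **216**, 302 (2007); arXiv:math/0605678.
21. B. Nienhuis, J. Stat. Phys. **34**, 731 (1984).
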